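\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\walk}[1]{\xrightarrow{\,#1\,}}
\newcommand{\side}{\rightsquigarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\begin{document}

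\title{Degree bounds for the relations of a fusion category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Pfeiffer, a fusion category with a chosen generator $M$ is
the category of comodules of a quotient of the Weak Bialgebra of a finite
graph. The quotient is taken in two steps, first by endomorphism relations
and then by group-like elements, both of unbounded degree. We show that for
a category of rank $r$, the relations of degree at most $2r-1$ suffice, and
that the second step needs only two group-like elements. These bounds hold
for every generator and over every field, and they are optimal for every
$r\geq 2$. The intermediate quotient is presented in degree at most $5r-4$.
For braided categories the bound is $2r-1$, and degree $2r-3$ can be
necessary. The main ingredient is a linear replacement for Wielandt's
quadratic bound: if $n\geq 5(r-1)$, then $M^{\otimes n}$ contains all simple
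objects of its graded component. For commutative fusion rules, we obtain the
sharp threshold $2(r-1)$ without assuming that $M$ is self-dual.
\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): 18M20, 16T05, 05C20}

\section{Introduction}

Let $k$ be an arbitrary field. By a fusion category $\cC$, we mean an
essentially small, $k$-linear, additive, semisimple, rigid monoidal category
with finite-dimensional spaces of morphisms, in which every simple object has
endomorphism algebra $k$ and the number $r$ of isomorphism classes of simple
objects is finite. This number is the \emph{rank} of $\cC$. As
in~\cite{Pf}, the monoidal unit $\one$ may be decomposable, so that
multi-fusion categories are covered. An object $M$ is a \emph{generator} if
each simple object is a summand of some $M^{\otimes n}$, $n\geq 0$. General
background can be found in~\cite{EGNO}.

Hayashi~\cite{Ha} showed that a fusion category is the category of
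finite-dimensional comodules of a canonical Weak Hopf Algebra $H$.
Pfeiffer~\cite{Pf} describes $H$ by generators and relations. The fusion
rules of $M$ determine a finite directed graph $\cG$, a graded Weak Bialgebra
(WBA) $H[\cG]$ spanned by the pairs of paths of equal length, and a surjection
$\pi\colon H[\cG]\to H$. His main theorem~\cite[Theorem~5.7]{Pf} factors $\pi$ as
\begin{equation}
\label{eq_twosteps}
H[\cG]\longrightarrow H[\cG,\cE]=H[\cG]/I_\cE
\longrightarrow H[\cG,\cE]/I_G\cong H.
\end{equation}
The ideal $I_\cE$ is generated by matrix equations `$FT=TF$' in which $F$
represents an endomorphism of a power $M^{\otimes n}$. They generalize the
$RTT$ relations of~\cite{FRT}. The ideal $I_G$ is generated by all $1-g$ where
$g$ is group-like and is mapped to $1\in H$.

In general, both families of relations extend over infinitely many degrees.
In order to write down a presentation, one needs to know where to stop.
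In~\cite{Pf}, this is settled for $I_\cE$ if $\one$ and $M$ are simple and a
braiding generates all endomorphisms of the powers of $M$, and for $I_G$ in
the example of $U_q(\mathfrak{sl}_2)$. We answer the question for all $\cC$
and all $M$, in terms of the rank alone. Our Theorem~\ref{thm_main} says the
following.
\begin{enumerate}
\item
The relations of the two families that have degree at most $2r-1$ already
define $H$.
\item
The ideal $I_G$ is generated by two elements $1-g$ and $1-g'$ of degree at
most $2r-1$.
\item
The ideal $I_\cE$ is generated in degree at most $5r-4$. If $M$ is
\emph{normal}, by which we mean that $M\otimes M^\ast$ and $M^\ast\otimes M$
have the same simple summands, it is generated in degree at most $2r-1$.
\end{enumerate}
Every object of a braided category is normal. For each $r\geq 2$, the degree
in~(1) and both the degree and the number of elements in~(2) are optimal.
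In~(3), degree $2r-3$ is needed for the dihedral groups, and so the order of
growth is the right one. We do not determine the optimal bound in~(3). Over
an infinite field, our results also imply that every indecomposable fusion
category is defined by one equation $RT=TR$ and two group-like elements
(Corollary~\ref{cor_single}).

Most of the work goes into~(3). Suppose for the moment that $\one$ is simple
and that $\cG$ is aperiodic. Let $c$ be the least $n$ such that
$M^{\otimes n}$ contains all simple objects. Then $I_\cE$ is generated in
degree at most $c+1$, and so we have to bound $c$. Wielandt's
theorem~\cite{Wi} gives $c\leq(r-1)^2+1$. For simple table algebras, Arad and
Blau~\cite{AB} have a bound that is quadratic in general and linear if all
basis elements are self-dual. Recently, Gelaki~\cite[Theorem~5.1]{Ge} obtained
the sharp bound $c\leq 2r-2$ for a simple self-dual generator, in which case
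$\cG$ is undirected. We are not aware of an earlier linear bound for
arbitrary generators. We prove that
\begin{equation}
c\leq 2(r-1)\quad\mbox{if $M$ is normal},\qquad\qquad
c\leq 5(r-1)\quad\mbox{for every $M$}.
\end{equation}
Fusion graphs behave better than general directed graphs because tensoring
with $M$ on the left commutes with tensoring on the right, both with $M$ and
with $M^\ast$. If any two walks can be brought together quickly, then $c$ is
small. Otherwise, this commutativity produces a large array of simple objects
in which many entries have to coincide, and the coincidences provide walks of
many different lengths.

Two of our steps are algebraic versions of known arguments.
Proposition~\ref{prop_depth} is the usual reduction to the depth, as in the
finite presentations of subfactor planar algebras by Kodiyalam and
Tupurani~\cite{KT}. We also borrow their idea of placing two generators side
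by side. Lemma~\ref{la_local} is the local generation property of fusion spin
chains, due to Jones~\cite[Proposition~4.14]{Jo} in the unitary case, see
also~\cite[Lemma~4.1]{Ik}. For other developments concerning $H[\cG]$ and the
construction of~\cite{FRT}, see~\cite{HWWW,Sh}.

The plan of the article is the following. Section~\ref{sect_prelim} recalls
the construction~\eqref{eq_twosteps}. In Section~\ref{sect_relations}, we
attach relations to all morphisms between powers of $M$ and embed
$H[\cG,\cE]$ into $H[t]$. Section~\ref{sect_powers} contains the bounds on $c$
and depends only on Subsection~\ref{sect_sets}. The main theorem is proved in
Section~\ref{sect_degree}, and the lower bounds in Section~\ref{sect_example}.

\section{Preliminaries}
\label{sect_prelim}

Throughout, $\cC$ is a fusion category of rank $r$ with a generator $M$. By the
coherence theorem, we may take $\cC$ to be strict. We abbreviate
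$M^n=M^{\otimes n}$ and $\id_n=\id_{M^n}$ for $n\in\N_0$, with $M^0=\one$. The
set $K$ contains one simple object from each isomorphism class. All ideals
are two-sided.

\subsection{Products of sets of simple objects}
\label{sect_sets}

For $A,B\subseteq K$, let $AB\subseteq K$ be the set of simple summands of the
objects $x\otimes y$, $x\in A$, $y\in B$, and let $A^\ast$ be the set of duals.
We write $x$ for $\{x\}$. This product is associative. Left and right duals in
$\cC$ are isomorphic, and so $A^{\ast\ast}=A$, $(AB)^\ast=B^\ast A^\ast$, and
\begin{equation}
\label{eq_reciprocity}
AB\cap C\neq\emptyset\iff A\cap CB^\ast\neq\emptyset
\iff B\cap A^\ast C\neq\emptyset.
\end{equation}

Let $U_n$ be the set of simple summands of $M^n$, and put $S=U_1$. Then
$U_mU_n=U_{m+n}$, and $M$ is normal if and only if $SS^\ast=S^\ast S$. The sets
$U_0\cup\cdots\cup U_n$ increase strictly until they are equal to $K$. The
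least $n$ for which they are is the \emph{depth} $D$, and therefore
\begin{equation}
\label{eq_depth}
D\leq r-1.
\end{equation}

We recall some facts about the set $U_0$ of summands of $\one$,
see~\cite[Section~4.3]{EGNO}. Each $x\in K$ has a unique \emph{right unit}
$e\in U_0$ such that $xe=x$, and $xe'=\emptyset$ for the other $e'\in U_0$.
Left units are defined similarly. We have $xy\neq\emptyset$ if and only if the
right unit of $x$ is the left unit of $y$. The category $\cC$ is a finite direct
sum of indecomposable fusion categories, its \emph{blocks}. Each block is
generated by the corresponding component of $M$, and is $\Vect_k$ if this
component is zero.

In an indecomposable category, every pair of elements of $U_0$ occurs as the
left and right unit of a simple object. In this case,
\begin{equation}
\label{eq_connected}
\mbox{for all $x,y\in K$, there are $u,v\in K$ such that $y\in uxv$.}
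\end{equation}
Indeed, choose $u$ such that $ux$ contains some $z$ with the same left unit as
$y$, and take $v\in z^\ast y$.

\subsection{The universal coend and its combinatorial cover}

We follow~\cite[Sections~2--5]{Pf}. Put $\hat V=\bigoplus_{x\in K}x$. The
\emph{long canonical functor} $\omega X=\Hom(\hat V,\hat V\otimes X)$ is
$k$-linear and faithful. Its universal coend is the Weak Hopf Algebra
\begin{equation}
H=\bigoplus_{x\in K}C(x),\qquad C(x)=(\omega x)^\ast\otimes\omega x,
\end{equation}
and $\cC$ is equivalent to the category of finite-dimensional
$H$-comodules~\cite[Theorem~2.12]{Pf}. The dual space $H^\ast$ consists of the
natural endomorphisms $a$ of $\omega$. For any object $X$ and for
$\theta\in(\omega X)^\ast$, $v\in\omega X$, the element $[\theta|v]_X\in H$ is the
one on which $a$ takes the value $\theta(a_Xv)$.

The $C(x)$ are subcoalgebras, and $C(x)C(y)\subseteq\bigoplus_{z\in xy}C(z)$.
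The unit of $H$ decomposes as $1=\sum_{e\in U_0}1_e$ with $1_e\in C(e)$. Hence,
for $h\in C(x)$,
\begin{equation}
\label{eq_units}
h1_e=h\quad\mbox{if $e$ is the right unit of $x$},\qquad
h1_e=0\quad\mbox{otherwise}.
\end{equation}

The \emph{dimension graph} $\cG$ has the vertex set $K$, and its edges from $x$
to $y$ form a basis of $\Hom(x,y\otimes M)$. Consider the natural product
\begin{equation}
\label{eq_product}
\omega X\otimes\omega Y\to\omega(X\otimes Y),\qquad
v\otimes w\mapsto vw=(v\otimes\id_Y)\circ w.
\end{equation}
By semisimplicity, it identifies the set $\cG^n$ of paths of length $n$ with a
basis of $\omega M^n$. The product of two paths is their concatenation if they
are composable, and zero otherwise. The graded WBA $H[\cG]$ has the components
$H[\cG]_n=(\omega M^n)^\ast\otimes\omega M^n$ with bases $[p|q]_n$,
$p,q\in\cG^n$, where $p$ stands for a vector of the dual basis. Its operations
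are
\begin{equation}
\label{eq_operations}
\begin{gathered}
{[p|q]}_m\,[p'|q']_n=[pp'|qq']_{m+n},\qquad 1=\sum_{x,y\in K}[x|y]_0,\\
\Delta[p|q]_n=\sum_{s\in\cG^n}[p|s]_n\otimes[s|q]_n,\qquad
\varepsilon[p|q]_n=\delta_{pq}.
\end{gathered}
\end{equation}
The elements $[p|q]_{M^n}$ of $H$ obey the same formulas, and so
$\pi([p|q]_n)=[p|q]_{M^n}$ defines a surjection of
WBAs~\cite[Theorem~3.8]{Pf}, with
\begin{equation}
\label{eq_image}
\pi(H[\cG]_n)=\bigoplus_{x\in U_n}C(x).
\end{equation}
In~\cite{Pf}, the generator is normalized to be multiplicity free and to have
no summand in common with $\one$. Neither condition is needed for these
formulas or in what follows.

\subsection{Group-like elements}

In a WBA, write $\Delta(1)=1'\otimes 1''$. The counital maps are
$\varepsilon_s(h)=1'\varepsilon(h1'')$ and
$\varepsilon_t(h)=\varepsilon(1'h)1''$. Their images $H_s$ and $H_t$ satisfy
$\Delta(1)\in H_s\otimes H_t$~\cite{BNS}. For the universal coend,
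$H_s\cap H_t=k1$ if $\one$ is simple~\cite[Remark~2.13]{Pf}. An element $g$ of a
WBA is \emph{group-like} if
\begin{equation}
\label{eq_grouplike}
\Delta(g)=(g\otimes g)\Delta(1)=\Delta(1)(g\otimes g),\qquad
\varepsilon_s(g)=1=\varepsilon_t(g).
\end{equation}

\section{The relations associated with a morphism}
\label{sect_relations}

This section translates statements about ideals of $H[\cG]$ into statements
about morphisms of $\cC$.

\subsection{Implemented morphisms}

\begin{definition}
Let $T_n$ be the matrix with the entries $[p|q]_n$, $p,q\in\cG^n$. Given
$f\colon M^m\to M^n$, let $F$ be the matrix of $\omega f$ in the bases of paths.
We denote by $\Rel(f)\subseteq H[\cG]$ the linear span of the entries of
\begin{equation}
T_nF-FT_m.
\end{equation}
An ideal $\fa\subseteq H[\cG]$ \emph{implements} $f$ if $\Rel(f)\subseteq\fa$.
The space of \emph{endomorphism relations of degree $n$} is
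$J_n=\sum_{f\in\End(M^n)}\Rel(f)$.
\end{definition}

\begin{lemma}
\label{la_closure}
For all $f\colon M^m\to M^n$ and $i,j\in\N_0$,
\begin{equation}
\label{eq_tensor}
\Rel(\id_i\otimes f\otimes\id_j)=H[\cG]_i\,\Rel(f)\,H[\cG]_j.
\end{equation}
The morphisms implemented by an ideal include the identities and are closed
under linear combinations, composition and tensor products.
\end{lemma}

\begin{proof}
The map $\omega f$ preserves the source and the target of paths. By the
naturality of~\eqref{eq_product}, $\omega(f\otimes\id_j)$ sends $qq'$ to
$(\omega f)(q)\,q'$. Now multiply the $(p,q)$ entry of $T_nF-FT_m$ on the right
by $[p'|q']_j$. The result is zero unless both $p,p'$ and $q,q'$ are composable,
and in that case it is the $(pp',qq')$ entry of the corresponding matrix for
$f\otimes\id_j$. The same argument applies on the left, which
proves~\eqref{eq_tensor}. Closure under composition follows from
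\begin{equation}
TF'F-F'FT=(TF'-F'T)F+F'(TF-FT),
\end{equation}
and the remaining claims are then immediate.
\end{proof}

\begin{lemma}
\label{la_kernel}
For every finite set $\Lambda\subseteq\N_0$,
\begin{equation}
\ker\pi\cap\bigoplus_{n\in\Lambda}H[\cG]_n
=\sum_{m,n\in\Lambda}\ \sum_{f\colon M^m\to M^n}\Rel(f).
\end{equation}
In particular, $J_n=\ker\pi\cap H[\cG]_n$, and $\ker\pi$ is the smallest ideal
that implements all morphisms between powers of $M$.
\end{lemma}

\begin{proof}
We compare annihilators. A linear form on $\bigoplus_{n\in\Lambda}H[\cG]_n$ is a
family of maps $a_n\in\End_k(\omega M^n)$. It vanishes on the right hand side if
and only if $a_n\circ\omega f=\omega f\circ a_m$ for all the $f$ that occur. It
vanishes on the left hand side if and only if $a_n=a_{M^n}$ for a natural
endomorphism $a$ of $\omega$. The second condition implies the first.

Assume the first. If $x\in U_n$ for some $n\in\Lambda$, choose
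$\iota\colon x\to M^n$ and $\rho\colon M^n\to x$ with $\rho\iota=\id_x$, and put
$a_x=\omega\rho\circ a_n\circ\omega\iota$. For the other $x\in K$, put $a_x=0$.
This defines a natural endomorphism $a$. For $m\in\Lambda$ and any non-zero
$\kappa\colon x\to M^m$,
\begin{equation}
\omega\kappa\circ a_x=\omega(\kappa\rho)\circ a_n\circ\omega\iota
=a_m\circ\omega\kappa.
\end{equation}
The images of these maps $\omega\kappa$ span $\omega M^m$, and so $a_m=a_{M^m}$.
\end{proof}

\subsection{The first quotient as an algebra of polynomials}

An endomorphism system $\cE$ in the sense of~\cite[Section~4.1]{Pf} provides
sets $E^{(m)}\subseteq\End(M^m)$ such that each unital algebra $\End(M^n)$ is
generated by the $f\otimes\id_{n-m}$ with $m\leq n$ and $f\in E^{(m)}$. The ideal
$I_\cE$ is generated by the $\Rel(f)$ for $f\in E^{(m)}$, $m\in\N_0$. We write
$\bar\pi\colon H[\cG,\cE]\to H$ for the map induced by $\pi$. The set $G$
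consists of the group-like $g\in H[\cG,\cE]$ with $\bar\pi(g)=1$, and $I_G$ is
generated by the $1-g$, $g\in G$.

Let $H[t]=H\otimes k[t]$ be the tensor product of WBAs in which
$\Delta(t)=t\otimes t$.

\begin{proposition}
\label{prop_rees}
We have $I_\cE=\bigoplus_nJ_n$. The map that sends $\xi\in H[\cG]_n$ to
$\pi(\xi)t^n$ induces an isomorphism of WBAs
\begin{equation}
\label{eq_rees}
H[\cG,\cE]\cong\bigoplus_{n\in\N_0}\bigoplus_{x\in U_n}C(x)\,t^n\subseteq H[t],
\end{equation}
under which $\bar\pi$ is the evaluation at $t=1$.
\end{proposition}

\begin{proof}
The map is a homomorphism of WBAs by~\eqref{eq_operations}, and its image is
given by~\eqref{eq_image}. Its kernel is $\bigoplus_nJ_n$ by
Lemma~\ref{la_kernel}, and therefore contains $I_\cE$. Conversely, $I_\cE$
implements all endomorphisms of all $M^n$ by Lemma~\ref{la_closure}.
\end{proof}

We use~\eqref{eq_rees} as an identification. The \emph{degree} of an element is
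its degree as a polynomial in $t$. By a \emph{lift} $\tilde g\in H[\cG]$ of
$g\in H[\cG,\cE]$, we mean a preimage whose non-zero components are in the same
degrees as those of $g$.

\begin{proposition}
\label{prop_grouplike}
For each $e\in U_0$, let $n_e\in\N_0$ be such that $e\in U_{n_e}$. Then
\begin{equation}
\label{eq_defg}
g=\sum_{e\in U_0}1_e\,t^{n_e}
\end{equation}
belongs to $G$. If $\one$ is simple, then $G=\{\,t^n\mid\one\in U_n\,\}$.
\end{proposition}

\begin{proof}
Clearly $g\in H[\cG,\cE]$ and $\bar\pi(g)=1$. Since
$\Delta(1_e)\in C(e)\otimes C(e)$, equation~\eqref{eq_units} and its analogue for
left units show that the first three expressions in~\eqref{eq_grouplike} are all
equal to $\sum_e\Delta(1_e)(t^{n_e}\otimes t^{n_e})$. Moreover,
$\varepsilon_s(ht^n)=\varepsilon_s(h)$ for $h\in H$, and so
$\varepsilon_s(g)=\varepsilon_s(1)=1$. The same holds for $\varepsilon_t$.

Let $\one$ be simple and $g=\sum_nh_nt^n\in G$. Putting $t=1$ in either tensor
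factor of $\Delta(g)=(g\otimes g)\Delta(1)$ gives
$\Delta(h_n)=h_n1'\otimes 1''=1'\otimes h_n1''$. Applying the counit, we find
$h_n\in H_t\cap H_s=k1$. Equation~\eqref{eq_grouplike} now says that these scalars
satisfy $h_mh_n=\delta_{mn}h_n$. Their sum is $1$, and so $g$ is a power of $t$.
\end{proof}

\section{The simple summands of the powers of $M$}
\label{sect_powers}

In this section, we bound the number of tensor factors after which the sets
$U_n$ become periodic. Except in Corollary~\ref{cor_stable}, we assume that $\cC$
is indecomposable and that $M\neq 0$.

\subsection{Two graphs on the set of simple objects}

\begin{definition}
For $x,y\in K$, we write $x\to y$ if $y\in Sx\cup xS$, and $x\side y$ if
$y\in SxS^\ast$. We write $x\walk{n}y$ if there is a walk of length $n$ from $x$
to $y$ in the graph $(K,\to)$, and $\delta(x,y)$ for the length of a shortest
walk from $x$ to $y$ in the graph $(K,\side)$.
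\end{definition}

By associativity, $x\walk{n}y$ if and only if $y\in U_ixU_j$ for some $i+j=n$.
In particular, $U_n$ is the set of end points of the $\to$-walks of length $n$
that start in $U_0$. Similarly, a $\side$-walk of length $n$ from $x$ to $y$
exists if and only if
\begin{equation}
\label{eq_side}
y\in U_nxU_n^\ast,\qquad\mbox{or equivalently,}\qquad U_nx\cap yU_n\neq\emptyset.
\end{equation}

The graph $(K,\to)$ has at least one edge and is strongly connected
by~\eqref{eq_connected}. Every vertex therefore has a successor and a
predecessor. Let $d$ be the period of this graph, i.e.\ the greatest common
divisor of the lengths of its closed walks. As for any strongly connected graph,
$K$ splits into non-empty \emph{classes} $K_j$, $j\in\Z/d$, such that the edges
lead from $K_j$ to $K_{j+1}$. For all sufficiently large $n$, we have
$x\walk{n}y$ whenever $x\in K_j$ and $y\in K_{j+n}$.

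Any two elements $e,e'\in U_0$ lie in the same class. Indeed, if $x\in U_n$ has
the left unit $e$ and the right unit $e'$, then $e\walk{n}x$ and $e'\walk{n}x$. We
call this class $K_0$. Then $U_n\subseteq K_n$ for all $n$, with equality for
large $n$, and $U_n=K_n$ implies $U_{n+1}=K_{n+1}$. It follows that
$K_iK_j\subseteq K_{i+j}$. Since $xx^\ast$ meets $U_0$, we also have
$K_j^\ast=K_{-j}$.

\begin{lemma}
\label{la_merge}
Let $\ell$ be the maximum of $\delta(x,y)$ over all pairs $x,y$ in the same
class.
\begin{enumerate}
\item
The number $\ell$ is finite, and $\ell\leq r-d$.
\item
If $X$ is a set of at most $2^s$ elements of one class, there is a $w\in K$ such
that $x\walk{s\ell}w$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y\in K_j$, and choose $u,v$ as in~\eqref{eq_connected}. Then $u$ and
$v^\ast$ lie in the same class, and so both belong to $U_n$ for a suitable large
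$n$. Thus $y\in U_nxU_n^\ast$. A $\side$-walk never leaves its class, and so
$\delta(x,y)\leq|K_j|-1\leq r-d$.

By~\eqref{eq_side}, there are $\to$-walks of length $\delta(x,y)$ from $x$ and
from $y$ to a common end point. They can be prolonged to length $\ell$. We apply
this to the elements of $X$ in pairs, obtain at most $2^{s-1}$ end points which
again lie in one class, and proceed by induction.
\end{proof}

\begin{proposition}
\label{prop_twoexponents}
For every $e\in U_0$, there is an $m\in\N_0$ such that $e\in U_m\cap U_{m+d}$ and
$m+d\leq 2r-1$.
\end{proposition}

\begin{proof}
Take $x\in U_d\subseteq K_0$ and put $n=\delta(e,x)\leq r-d$. By~\eqref{eq_side},
there is a $y\in U_ne\cap xU_n$. It has the right unit $e$ and lies in
$U_n\cap U_{n+d}$. By~\eqref{eq_depth}, $y^\ast\in U_i$ for some $i\leq r-1$. Then
$e\in y^\ast y\subseteq U_{i+n}\cap U_{i+n+d}$.
\end{proof}

\subsection{Normal generators}

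The sets $U_n$ need not grow at every step. For a normal generator, we can
enforce growth by moving the starting point of the walks.

\begin{theorem}
\label{thm_normal}
If $M$ is normal, then $U_n=K_n$ for all $n\geq 2(r-1)$.
\end{theorem}

\begin{proof}
We construct $z_0,z_1,\ldots\in K$ such that the sets
$A_n=\{\,y\mid z_n\walk{n}y\,\}$ are contained in $K_0$ and increase strictly
until they are equal to $K_0$. Take any $z_0\in K_0$.

If $A_n\neq K_0$, Lemma~\ref{la_merge}(1) provides $x\in A_n$ and $y\notin A_n$
with $x\side y$. We have $x\in U_iz_nU_j$ for some $i+j=n$. As $S^\ast$ commutes
with $S$,
\begin{equation}
y\in U_{i+1}z_nU_jS^\ast=U_{i+1}z_nS^\ast U_j.
\end{equation}
Choose $z_{n+1}\in z_nS^\ast$ such that $y\in U_{i+1}z_{n+1}U_j$. Then
$y\in A_{n+1}$. By~\eqref{eq_reciprocity}, $z_{n+1}\to z_n$, and so
$A_n\subseteq A_{n+1}$. The set $A_{n+1}$ lies in a single class, which must be
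$K_0$.

Hence $A_m=K_0$ for some $m\leq r-1$. Since $z_m\in U_i$ for some $i\leq r-1$, we
obtain $K_0\subseteq U_{i+m}$, i.e.\ $U_{i+m}=K_{i+m}$.
\end{proof}

\subsection{Arbitrary generators}

Lemma~\ref{la_merge}(2) is efficient if $\ell$ is small. The next lemma is what
we gain if $\ell$ is large.

\begin{lemma}
\label{la_array}
There are $u,v\in K$ and sets $Z_i\subseteq K$, $-\ell\leq i\leq\ell$, such that
$|Z_i|=\ell+1-|i|$ and
\begin{equation}
\label{eq_array}
u\walk{\ell+i}z\walk{\ell-i}v\qquad\mbox{for all $z\in Z_i$}.
\end{equation}
\end{lemma}

\begin{proof}
We call $x_0\side\cdots\side x_m$ a \emph{geodesic} if $\delta(x_0,x_m)=m$. Its
vertices are then distinct. Given a geodesic with $m\geq 1$, we can
by~\eqref{eq_reciprocity} choose
\begin{equation}
y_j\in Sx_{j-1}\cap x_jS,\qquad w_j\in x_{j-1}S^\ast\cap S^\ast x_j,\qquad
1\leq j\leq m.
\end{equation}
Again by~\eqref{eq_reciprocity}, $x_j\in y_jS^\ast$, $x_j\in Sw_j$ and
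$x_{j-1}\in w_jS$. In particular,
\begin{equation}
\label{eq_square}
w_j\to x_{j-1}\to y_j\qquad\mbox{and}\qquad w_j\to x_j\to y_j.
\end{equation}

We claim that $(y_1,\ldots,y_m)$ and $(w_1,\ldots,w_m)$ are geodesics. They are
$\side$-walks because $y_{j+1}\in Sx_j\subseteq Sy_jS^\ast$ and
$w_{j+1}\in x_jS^\ast\subseteq Sw_jS^\ast$. If $y_m\in U_ny_1U_n^\ast$, then
\begin{equation}
x_m\in y_mS^\ast\subseteq U_nSx_0U_n^\ast S^\ast=U_{n+1}x_0U_{n+1}^\ast,
\end{equation}
and if $w_m\in U_nw_1U_n^\ast$, then
\begin{equation}
x_m\in Sw_m\subseteq SU_nx_0S^\ast U_n^\ast=U_{n+1}x_0U_{n+1}^\ast.
\end{equation}
In either case $n\geq m-1$, which proves the claim.

Let $Z_0$ be a geodesic of length $\ell$. Repeated passage from $(x_j)$ to $(y_j)$
yields geodesics $Z_1,\ldots,Z_\ell$, and repeated passage from $(x_j)$ to $(w_j)$
yields $Z_{-1},\ldots,Z_{-\ell}$. Their vertex sets have the required sizes. Write
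$Z_{-\ell}=\{u\}$ and $Z_\ell=\{v\}$. By~\eqref{eq_square}, for
$-\ell\leq i<\ell$, each element of $Z_i$ has a successor in $Z_{i+1}$ and each
element of $Z_{i+1}$ has a predecessor in $Z_i$. This gives~\eqref{eq_array}.
\end{proof}

\begin{theorem}
\label{thm_linear}
For every generator, $U_n=K_n$ for all $n\geq 5(r-1)$.
\end{theorem}

\begin{proof}
Take $u$, $v$ and the $Z_i$ from Lemma~\ref{la_array}, and put $Z_i=\emptyset$ for
$|i|>\ell$. Let $a$ be the least positive length of a closed $\to$-walk through
$v$. Then $d$ divides $a$, and $a\leq r$. Put
\begin{equation}
P=\{0,d,2d,\ldots,a-d\}\subseteq[0,r-1].
\end{equation}
We say that $p,q\in P$ \emph{overlap} if $Z_{n-p}\cap Z_{n-q}\neq\emptyset$ for some
$n\in\Z$. As in Ruzsa's covering argument~\cite{Ru}, choose a maximal subset
$Q\subseteq P$ in which no two distinct elements overlap. Then every $p\in P$
overlaps some $q\in Q$. Let $s=\lceil\log_2|Q|\rceil$ and $L=(2+s)\ell$.

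First, we find a $w\in K$ such that
\begin{equation}
\label{eq_alllengths}
u\walk{L+p}w\qquad\mbox{for all $p\in d\N_0$}.
\end{equation}
For each $q\in Q$, choose $v_q$ with $v\walk{q}v_q$. All $v_q$ lie in the class of
$v$. By Lemma~\ref{la_merge}(2), there is a $w$ with $v_q\walk{s\ell}w$ for all
$q\in Q$. Given $p\in P$, take $q\in Q$, $n\in\Z$ and $z\in Z_{n-p}\cap Z_{n-q}$.
Then
\begin{equation}
u\walk{\ell+n-q}z\walk{\ell-n+p}v\walk{q}v_q\walk{s\ell}w
\end{equation}
is a walk of length $L+p$. It passes through $v$, and so its length can be
increased by any multiple of $a$. This proves~\eqref{eq_alllengths}.

Second, we show that
\begin{equation}
\label{eq_boundL}
L\leq 3(r-1).
\end{equation}
For $s\leq 1$, this follows from $\ell\leq r-1$. For larger $s$, we use that the
sets $Z_{n-q}$, $q\in Q$, are disjoint for each fixed $n$, so that
\begin{equation}
\label{eq_packing}
\sum_{q\in Q}|Z_{n-q}|\leq r.
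\end{equation}
If $q<q'<q''$ belong to $Q$, the case $n=q'$ gives $3(\ell+1)-(q''-q)\leq r$, and
hence
\begin{equation}
\label{eq_triple}
3\ell\leq(r-1)+(q''-q).
\end{equation}
If $s=2$, then $|Q|\geq 3$, and so $3\ell\leq 2(r-1)$ and $L=4\ell\leq 3(r-1)$. If
$s\geq 3$, then $Q$ contains five elements $q_1<\cdots<q_5$, and one of $q_3-q_1$
and $q_5-q_3$ is at most $(r-1)/2$. Then~\eqref{eq_triple} gives $2\ell\leq r-1$,
which settles $s=3$ and $s=4$. For $s\geq 5$, we sum~\eqref{eq_packing} over
$-\ell\leq n\leq r-1+\ell$. Since $\sum_i|Z_i|=(\ell+1)^2$,
\begin{equation}
2^{s-1}(\ell+1)^2\leq|Q|(\ell+1)^2\leq r(r+2\ell)\leq 2r^2.
\end{equation}
Therefore $(2+s)(\ell+1)\leq(2+s)2^{1-s/2}r\leq 3r$, and~\eqref{eq_boundL}
follows.

Finally, let $n\geq 5(r-1)$ and $y\in K_n$. There are $i,j\leq r-1$ such that
$u\in U_i$ and $w\walk{j}y$. By~\eqref{eq_alllengths}, $y\in U_{i+L+j+p}$ for all
$p\in d\N_0$. In particular, $n\equiv i+L+j$ modulo $d$. As
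$i+L+j\leq 5(r-1)\leq n$, we conclude that $y\in U_n$.
\end{proof}

\begin{corollary}
\label{cor_stable}
Let $\cC$ be any fusion category of rank $r$ and $M$ be any generator. Then
$U_{n+1}S^\ast\subseteq U_n$ for all $n\geq 5(r-1)$, and for all $n\geq 2(r-1)$ if
$M$ is normal.
\end{corollary}

\begin{proof}
This can be checked in each block. If the component of $M$ is zero, the left hand
side is empty. Otherwise, it is contained in $K_n$, and Theorem~\ref{thm_linear}
or~\ref{thm_normal} applies.
\end{proof}

\begin{remark}
Nothing about $\cC$ has been used here beyond the rules of
Subsection~\ref{sect_sets}. Theorems~\ref{thm_normal} and~\ref{thm_linear}
therefore also hold for fusion rings, table algebras and association schemes with
$r$ basis elements.
\end{remark}

\section{Bounding the degree of the relations}
\label{sect_degree}

We now combine the results of Sections~\ref{sect_relations}
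and~\ref{sect_powers}.

\subsection{Generating the morphisms between high powers of $M$}

\begin{proposition}
\label{prop_depth}
Let $\fa\subseteq H[\cG]$ be an ideal that implements all morphisms $M^m\to M^n$
with $m,n\leq D+1$. Then $\ker\pi\subseteq\fa$.
\end{proposition}

\begin{proof}
We claim that every $\id_n$ is a sum of composites
$\iota\rho\colon M^n\to M^j\to M^n$ in which $j\leq D$ and in which $\iota$ and
$\rho$ are implemented by $\fa$. For $n\leq D+1$, this follows from semisimplicity
and the definition of $D$. For $n>D+1$, tensor the decomposition of $\id_{D+1}$
with $\id_{n-D-1}$. Each term then factors through a smaller power of $M$, and the
claim follows by induction and Lemma~\ref{la_closure}.

Any $f\colon M^m\to M^n$ is thus a sum of terms $\iota(\rho f\iota')\rho'$ in which
all three factors are implemented. Now use Lemma~\ref{la_kernel}.
\end{proof}

\begin{lemma}
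\label{la_invariants}
Let $\fa\subseteq H[\cG]$ be an ideal that implements all morphisms $\one\to M^n$
and $M^n\to\one$ with $n\leq 2D+1$. Then $\ker\pi\subseteq\fa$.
\end{lemma}

\begin{proof}
Let $m,n\leq D+1$. A morphism $M^m\to M^n$ is a sum of composites $\iota\rho$ with
$\rho\colon M^m\to x$, $\iota\colon x\to M^n$ and $x\in K$. Choose $j\leq D$ and
morphisms $\iota'\colon x^\ast\to M^j$ and $\rho'\colon M^j\to x^\ast$ with
$\rho'\iota'=\id_{x^\ast}$. By assumption, $\fa$ implements
\begin{equation}
\alpha=(\iota\otimes\iota')\circ\coev_x\colon\one\to M^{n+j},\qquad
\beta=\ev_x\circ(\rho'\otimes\rho)\colon M^{j+m}\to\one.
\end{equation}
The triangle identity gives
$(\id_n\otimes\beta)\circ(\alpha\otimes\id_m)=\iota\rho$, and so
Proposition~\ref{prop_depth} applies.
\end{proof}

\begin{lemma}
\label{la_local}
If $U_{n+1}S^\ast\subseteq U_n$, then $\End(M^{n+2})$ is spanned by the morphisms
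$(f\otimes\id_1)\circ(\id_1\otimes f')$ with $f,f'\in\End(M^{n+1})$.
\end{lemma}

\begin{proof}
Let $\bar M$ be a right dual of $M$, with coevaluation
$b\colon\one\to\bar M\otimes M$ and evaluation $b'\colon M\otimes\bar M\to\one$.
By the triangle identities, every endomorphism of $M^{n+2}$ has the form
\begin{equation}
\label{eq_bend}
(b'\otimes\id_{n+2})\circ(\id_1\otimes\varphi\otimes\id_1)\circ(\id_{n+2}\otimes b)
\end{equation}
for some $\varphi\colon M^{n+1}\otimes\bar M\to\bar M\otimes M^{n+1}$. Every simple
summand of the source of $\varphi$ occurs in $M^n$. Hence $\varphi$ is a sum of
composites $\beta\alpha$ with $\alpha\colon M^{n+1}\otimes\bar M\to M^n$ and
$\beta\colon M^n\to\bar M\otimes M^{n+1}$. For $\varphi=\beta\alpha$, the
morphism~\eqref{eq_bend} is $(f\otimes\id_1)\circ(\id_1\otimes f')$ with
$f=(b'\otimes\id_{n+1})\circ(\id_1\otimes\beta)$ and
$f'=(\alpha\otimes\id_1)\circ(\id_{n+1}\otimes b)$.
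\end{proof}

\subsection{The finite presentation}

For $n\geq 1$, Proposition~\ref{prop_grouplike} provides the element
\begin{equation}
g_n=\sum_{e\in U_0\cap U_n}1_e\,t^n+\sum_{e\in U_0\setminus U_n}1_e
\end{equation}
of $G$. If $\one$ is simple, this is $t^n$ if $\one$ occurs in $M^n$, and $1$
otherwise.

\begin{theorem}
\label{thm_main}
Let $\cC$ be a fusion category of rank $r$ over any field, with a unit that need
not be simple, and let $M$ be any generator. Let $D\leq r-1$ be its depth.
\begin{enumerate}
\item
The kernel of $\pi\colon H[\cG]\to H$ is generated by
\begin{equation}
\label{eq_presentation}
J_0,\ldots,J_{2D+1}\qquad\mbox{and}\qquad 1-\tilde g_1,\ldots,1-\tilde g_{2D+1}.
\end{equation}
All these relations have degree at most $2r-1$.
\item
There are $g,g'\in G$ of degree at most $2r-1$ such that $I_G=(1-g,1-g')$, and
$\bar\pi$ induces an isomorphism of WBAs
\begin{equation}
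H[\cG,\cE]/(1-g,1-g')\cong H.
\end{equation}
\item
The ideal $I_\cE$ is generated by the $J_n$ with $n\leq 5r-4$. If $M$ is normal, it
is generated by the $J_n$ with $n\leq 2r-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item
The ideal $\fa$ generated by~\eqref{eq_presentation} is contained in $\ker\pi$ and
implements $\End(\one)$. Let $f$ be a morphism $\one\to M^n$ or $M^n\to\one$ with
$1\leq n\leq 2D+1$, and let $\xi\in\Rel(f)$. Then
$\xi\in H[\cG]_0\oplus H[\cG]_n$ and $\pi(\xi)=0$. Its image in~\eqref{eq_rees} is
therefore $h-ht^n$ for some $h\in\bigoplus_{e\in U_0\cap U_n}C(e)$.
By~\eqref{eq_units}, this is equal to $h(1-g_n)$. Consequently,
\begin{equation}
\xi-\tilde h(1-\tilde g_n)\in I_\cE\cap\bigl(H[\cG]_0\oplus H[\cG]_n\bigr)
=J_0\oplus J_n,
\end{equation}
and so $\xi\in\fa$. Lemma~\ref{la_invariants} shows that $\fa=\ker\pi$.

\item
Let $e\in U_0$. If the component of $M$ in the block of $e$ is non-zero, let $d_e$
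be the period of this block and $m_e$ be the number given by
Proposition~\ref{prop_twoexponents}. Otherwise, put $d_e=m_e=0$. By
Proposition~\ref{prop_grouplike},
\begin{equation}
\label{eq_twog}
g=\sum_{e\in U_0}1_e\,t^{m_e}\qquad\mbox{and}\qquad
g'=\sum_{e\in U_0}1_e\,t^{m_e+d_e}
\end{equation}
belong to $G$. Their degrees are at most $2r-1$, and
$(1-g,1-g')\subseteq I_G\subseteq\ker\bar\pi$.

By~\eqref{eq_rees}, $\ker\bar\pi$ is spanned by the $ht^n-ht^{n'}$ with
$h\in C(x)$, $x\in U_n\cap U_{n'}$ and $n<n'$. If $e$ is the right unit of $x$, then
$n'=n+jd_e$ for some $j\geq 1$. By~\eqref{eq_units},
\begin{equation}
ht^n\,(g')^j=ht^{n'}g^j,
\end{equation}
and so $ht^n-ht^{n'}\in(1-g,1-g')$. The three ideals therefore coincide.

\item
Put $N=5(r-1)$, or $N=2(r-1)$ if $M$ is normal, and let $\fa$ be generated by
$J_0,\ldots,J_{N+1}$. If $n\geq N$ and $\fa$ implements $\End(M^{n+1})$, then it
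implements $\End(M^{n+2})$ by Corollary~\ref{cor_stable} and
Lemmas~\ref{la_local} and~\ref{la_closure}. Hence $\fa$ contains all $J_n$, and
$\fa=I_\cE$ by Proposition~\ref{prop_rees}.\qedhere
\end{enumerate}
\end{proof}

Part~(2) contains Pfeiffer's isomorphism~\eqref{eq_twosteps}, which we have not
used in the proof.

\subsection{A single matrix equation}

At the price of a larger degree, all endomorphism relations can be replaced by one
equation of $RTT$ type. No braiding is required.

\begin{corollary}
\label{cor_single}
Let $k$ be infinite, $\cC$ be indecomposable and $M\neq 0$. Put $N=5r-4$, and let
$g,g'$ be as in~\eqref{eq_twog}. There is an endomorphism of $M^{2N}$ whose matrix
$R$ satisfies
\begin{equation}
H\cong H[\cG]/(RT_{2N}-T_{2N}R,\ 1-\tilde g,\ 1-\tilde g').
\end{equation}
\end{corollary}

\begin{proof}
The algebra $\End(M^N)$ is a product of matrix algebras over $k$. It is generated
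by a diagonal element $f_1$ with pairwise distinct diagonal entries, together with
an idempotent $f_2$ that has no zero entry in any of the factors. Choose
$\lambda\in k\setminus\{0\}$ which is not a difference of two eigenvalues of
$f_1$, and let $R$ be the matrix of
\begin{equation}
\varphi=f_1\otimes\id_N+\lambda\,\id_N\otimes f_2.
\end{equation}
The elements $f_1\otimes\id_N$ and $\id_N\otimes f_2$ are simultaneously
diagonalizable, and $\varphi$ separates their joint eigenvalues. Both are therefore
polynomials in $\varphi$.

Let $\fa\subseteq\ker\pi$ be the ideal in the statement. By
Lemma~\ref{la_closure}, it implements $\id_N\otimes f\otimes\id_N$ for $f=f_1$ and
$f=f_2$, and hence for all $f\in\End(M^N)$. By Corollary~\ref{cor_stable} and
Lemma~\ref{la_local}, the same holds for all $f\in\End(M^n)$, $n\geq N$. Thus $\fa$
implements $\id_N\otimes f\otimes\id_{2N}$ for all $f\in\End(M^n)$, $n\geq 0$,
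and~\eqref{eq_tensor} gives
\begin{equation}
H[\cG]_i\,J_n\,H[\cG]_j\subseteq\fa\qquad\mbox{for all $i,j\geq 2N$ and $n\geq 0$}.
\end{equation}
All components of $\tilde g'$ have positive degree, and so those of
$\gamma=(\tilde g')^{2N}$ have degree at least $2N$. Therefore
$\gamma J_n\gamma\subseteq\fa$. Since $1-\gamma\in\fa$, we get $J_n\subseteq\fa$ for
all $n$. Theorem~\ref{thm_main}(2) now shows that $\fa=\ker\pi$.
\end{proof}

\section{Examples}
\label{sect_example}

The following examples provide the lower bounds. In both of them, $k=\mathbb{C}$,
the category is braided, and $\one$ and $M$ are simple and non-isomorphic.

\subsection{The even parts of the categories associated with $U_q(\mathfrak{sl}_2)$}

Let $r\geq 2$, and consider the modular category associated with
$U_q(\mathfrak{sl}_2)$ whose simple objects are $V_0,\ldots,V_{2r-1}$,
see~\cite[Section~6]{Pf}. These categories also furnish the extremal examples
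of~\cite{Ge}. With $V_{-1}=V_{2r}=0$, we have
\begin{equation}
V_j\otimes V_1\cong V_{j-1}\oplus V_{j+1},\qquad
V_{2r-1}\otimes V_j\cong V_{2r-1-j}.
\end{equation}
The $V_j$ with even $j$ span a fusion subcategory $\cC$ of rank $r$. Take
$M=V_{2r-2}\cong V_{2r-1}\otimes V_1$. Then $M^n\cong V_1^{\otimes n}$ for even
$n$, and so $M$ generates $\cC$. For odd $n$, we have
$M^n\cong V_{2r-1}\otimes V_1^{\otimes n}$, which contains $\one$ if and only if
$V_1^{\otimes n}$ contains $V_{2r-1}$, i.e.\ if and only if $n\geq 2r-1$. Thus
$d=1$ and $U_{2r-3}\neq K$, which shows that Theorem~\ref{thm_normal} is sharp. By
Proposition~\ref{prop_grouplike},
\begin{equation}
G=\{\,t^n\mid\mbox{$n$ is even or $n\geq 2r-1$}\,\}.
\end{equation}

Evaluation at $t=-1$ is a homomorphism of algebras $H[\cG,\cE]\to H$. It
annihilates $1-g$ for all $g\in G$ of degree at most $2r-2$, but sends
$1-t^{2r-1}$ to $2$. These elements therefore fail to define $H$, even together
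with the endomorphism relations of all degrees. Hence the degree $2r-1$ in
Parts~(1) and~(2) of Theorem~\ref{thm_main} cannot be lowered.

One group-like element does not suffice either, whatever its degree. An element of
$G$ other than $1$ is $t^m$ with $m\geq 2$. Evaluation at a primitive $m$-th root
of unity annihilates $1-t^m$, but not $1-t^n$ for large $n\equiv 1$ modulo $m$.

\subsection{The dihedral groups}

Let $r\geq 3$ and $m=2r-3$, and let $W\subseteq O(2)$ be the dihedral group of
order $2m$. Its category $\cC$ of finite-dimensional representations has rank
$2+(m-1)/2=r$ and is generated by $M=\mathbb{C}^2$. We show that $I_\cE$ is not
generated in degree less than $m$.

The group $SO(2)$ acts on $\End_k(M^n)$ with even weights of absolute value at most
$2n$. If $n<m$, the only such weight divisible by the odd number $m$ is zero, and so
$\End_W(M^n)=\End_{O(2)}(M^n)$. On the other hand, $B=\End_{O(2)}(M^m)$ is a proper
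subalgebra of $\End_W(M^m)$, because the irreducible representation of $O(2)$ with
the weights $\pm m$ occurs in $M^m$ and splits under $W$.

By~\eqref{eq_tensor}, the degree $m$ part of the ideal generated by
$J_0,\ldots,J_{m-1}$ is contained in $\sum_{f\in B}\Rel(f)$. The annihilator of
this space in $\End_k(\omega M^m)$ is the commutant of $\omega(B)$, whereas that of
$J_m$ is the commutant of $\omega(\End_W(M^m))$. Both algebras are semisimple and
$\omega$ is faithful, and so their commutants differ by the double commutant
theorem. Relations of degree $m=2r-3$ are therefore needed.

\begin{remark}
For $r\geq 3$, the optimal bound in Theorem~\ref{thm_main}(3) thus lies between
$2r-3$ and $2r-1$ for normal generators, and between $2r-3$ and $5r-4$ in general.
We do not know whether Theorem~\ref{thm_normal} remains true without the assumption
of normality. If it does, the bound $2r-1$ holds in Part~(3) for all generators.
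\end{remark}

\end{document}
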